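\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Prism}{\boldsymbol{\Delta}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

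\newtheorem*{theo}{Theorem}
\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[pr]{Definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Prismatic $F$-gauges and Fontaine--Messing theory in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper formal scheme over the Witt vectors of a perfect
field of characteristic $p$. In every degree, we bound the discrepancy between
the torsion in its \'etale, crystalline and Hodge cohomology. The bound counts
pairs of Hodge weights whose difference lies in the semigroup generated by
$p-1$ and $p$. When there are no such pairs, the three cohomology groups are
isomorphic. The results hold for all perfect prismatic $F$-gauges, and in that
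setting the semigroup is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fontaine--Messing theory}
Throughout, $k$ is a perfect field of characteristic $p$, and $C$ is a completed
algebraic closure of $K=W(k)[1/p]$. A smooth proper $p$-adic formal scheme $X$
over $W(k)$ has three integral cohomology groups in each degree:
\[
H^n_{\et}(X)=H^n_{\et}(X_C,\bZ_p),\qquad
H^n_{\dR}(X)=H^n_{\mathrm{cris}}(X_k),\qquad
H^n_{\Hod}(X)=\bigoplus_a H^{n-a}(X,\Omega^a).
\]
In low degrees they are linked by the modules of Fontaine and Laffaille
\cite{FL}. In particular, for $n\le p-2$ there are isomorphisms of abstract
$W(k)$-modules
\begin{equation}\label{eq:FM}
H^n_{\et}(X)\otimes_{\bZ_p}W(k)\simeq H^n_{\dR}(X)\simeq H^n_{\Hod}(X).
\end{equation}
This goes back to Fontaine and Messing \cite{FM}; see \cite{Min} for formal
schemes.

Both isomorphisms can fail in higher degrees. Bhatt, Morrow and Scholze found a
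surface over $\bZ_2$ with crystalline torsion and no \'etale torsion
\cite[\S 2]{BMS}. Petrov found a liftable variety of dimension $p+1$ whose
Hodge--de Rham spectral sequence does not degenerate \cite{Petrov}. What
survives in general is an upper bound for \'etale torsion by crystalline torsion
\cite[Theorem 1.1]{BMS}.

\subsection{Prismatic $F$-gauges}
The three groups are realizations of one perfect complex $\cH_{syn}(X)$ on the
stack $W(k)^{syn}$ of Drinfeld and Bhatt--Lurie \cite{Drinfeld,Bhatt}.
Terentiuk, Vologodsky and Xu \cite[Theorem 3]{TVX} identified the complexes on
$W(k)^{syn}$ with weights in $[0,p-2]$ with complexes of Fontaine--Laffaille
modules. They also showed that the interval cannot be lengthened. Their theorem
explains \eqref{eq:FM} in small weights, and it suggests two questions.
\begin{enumerate}
\item Which configurations of weights, other than short intervals, force
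\eqref{eq:FM}?
\item In an arbitrary degree, how much of the Hodge and crystalline torsion must
be visible in \'etale cohomology?
\end{enumerate}

\subsection{Main results}
Call an integer \emph{resonant} if it belongs to
\[
\Sigma=\{\,c(p-1)+jp\ :\ c,j\in\bZ_{\ge0}\,\}\setminus\{0\}.
\]
Every integer $\le p-2$ is non-resonant. So are exactly half of the integers in
$[0,p^2-3p+1]$, not counting $0$ as one of them. Let $\wt_n$ be the multiset in
which $a$ has multiplicity $h^{a,n-a}=\dim_kH^{n-a}(X_k,\Omega^a)$. Let $\rho_n$
be the largest $\rho$ for which there are submultisets
\begin{equation}\label{eq:rho}
\{a_1,\dots,a_\rho\}\subset\wt_n,\qquad \{b_1,\dots,b_\rho\}\subset\wt_{n+1}
\qquad\text{with all } a_i-b_i\in\Sigma .
\end{equation}
This number depends only on the Hodge diamond of $X_k$, and it is zero for
$n\le p-2$. Write $\mu(M)$ for the minimal number of generators of the torsion
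submodule of $M$.

\begin{theo}
Let $X$ be a smooth proper $p$-adic formal scheme over $W(k)$, and let $n\ge0$.
\begin{enumerate}
\item One has
\[
\mu\bigl(H^{n+1}_{\et}(X)\bigr)\le\mu\bigl(H^{n+1}_{\dR}(X)\bigr)
\le\mu\bigl(H^{n+1}_{\Hod}(X)\bigr)
\le\mu\bigl(H^{n+1}_{\et}(X)\bigr)+\bigl(1+\lfloor n/p\rfloor\bigr)\rho_n .
\]
\item If $\rho_n=0$, then $H^{n+1}_{\et}(X)\otimes W(k)$, $H^{n+1}_{\dR}(X)$ and
$H^{n+1}_{\Hod}(X)$ have isomorphic torsion submodules.
\item If $\rho_{n-1}=\rho_n=0$, then \eqref{eq:FM} holds. Moreover, the Hodge
filtration on $H^n_{\dR}(X)$ is a filtration by direct summands, and the
Breuil--Kisin cohomology in degree $n$ is isomorphic, as a module, to
$H^n_{\Hod}(X)\otimes W(k)[[u]]$. The Frobenius of $H^n_{\dR}(X)/\tors$ has
elementary divisors $p^a$, with multiplicities $\dim_KH^{n-a}(X_K,\Omega^a)$.
\end{enumerate}
\end{theo}

For instance, $\rho_{p-1}=\min(h^{p-1,0},h^{0,p})$. So in degree $p$ the values
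of $\mu$ for the three theories differ by at most this corner Hodge number. If
$h^{a,b}=0$ whenever $|a-b|\ge p$, then (3) applies in all degrees, whatever the
dimension of $X$ (Remark~\ref{rem:narrow}).

We deduce the theorem from statements about arbitrary perfect $F$-gauges
(Theorems~\ref{th:morse} and~\ref{th:main}). These also apply to direct summands
of $\cH_{syn}(X)$, whose weights may have large gaps. In that generality no
integer can be removed from $\Sigma$, and the inequality is sharp for weight
differences $p,2p,\dots,(p-1)p$ (Proposition~\ref{pr:sharp}). We also obtain an
abelian category of $F$-gauges with strict morphisms for every set of weights
without resonant differences (Corollary~\ref{cor:abelian}). An interval of $p-1$
integers is one such set. For odd $p$, another is
$\{j(p+1):0\le j\le (p-3)/2\}$.

Several earlier works are closely related.

First, Caruso \cite{Caruso}, Min \cite{Min} and Li--Liu \cite{LL} extended the
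comparison of torsion to ramified bases, under bounds on the product of the
degree and the ramification index. The idea of controlling $u$-torsion by
comparing it with its Frobenius pullback is used in \cite{Min,LL}, and it
underlies Proposition~\ref{pr:symmetry}.

Second, Drinfeld \cite{Drinfeld} and Bhatt--Lurie \cite{BL} constructed a
$\mu_p$-action on the de Rham complex of a liftable variety. It forces the
differentials of the conjugate spectral sequence to lower the weight by a
multiple of $p$. Bhatt, Gee and Kisin \cite{BGK} use $\mu_p$-equivariance to
constrain reductions of crystalline representations. This known symmetry
accounts for the generator $p$ of $\Sigma$. The generator $p-1$ is the weight of
the class $v_1$, which is the obstruction met in \cite{TVX}. Our contribution is
to combine the two, integrally and for complexes.

Finally, when the Hodge cohomology is torsion-free, the last assertion of (3) is
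Mazur's theorem \cite{Mazur}.

\subsection{Overview of the proof}
Drinfeld covers the reduced locus of $W(k)^{\cN}$ by two lines crossing in
characteristic $p$; see \cite[\S 2.4]{TVX}. His formula still makes sense on the
formal neighbourhood of these lines in the plane $\Spec W(k)[x,y]$, where $x$ has
weight $p$ and $y$ has weight $-1$. Pulling back to the plane turns a perfect
$F$-gauge into a finite complex of graded free modules. Its generators are the
Hodge classes of the special fibre. It computes Hodge cohomology at the origin,
filtered de Rham cohomology along $x=0$, and Breuil--Kisin cohomology along
$y=1$.

The Frobenius imposes a symmetry on this complex. Take an ideal of minors of a
differential, divide it by the largest possible power of $p$, and reduce modulo
$p$. The result vanishes to the same order along the two axes. Unless it is the
unit ideal, it therefore has a generator $x^{c+j}y^c$, whose weight
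$c(p-1)+jp$ is resonant. Without resonances, this lets us diagonalize the
differential with powers of $p$ on the diagonal. In general, it bounds the number
of pivots in Gaussian elimination modulo $p$.

\subsection{Further directions}
Our results fall short of a Fontaine--Laffaille theory in all weights. They
extend the cohomological consequences of the equivalence in \cite{TVX}, but not
the equivalence itself. The examples showing optimality are $F$-gauges, and we do
not realize them by varieties. Also, the last inequality in (1) may carry no
information when $n$ is large compared with $p$ and all Hodge numbers are large.

\subsection{Notations}
We write $W$ for the Witt ring scheme, $F$ and $V$ for its Frobenius and
Verschiebung, $[\,\cdot\,]$ for Teichm\"uller lifts, and
$\bG_a^\sharp=\ker F$. The ring $\fS=W(k)[[u]]$ has the $(p,u)$-adic topology. A
bar over a ring, an ideal or a matrix denotes reduction modulo $p$. For a matrix
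$d$, the ideal generated by its $r\times r$ minors is $I_r(d)$.

\section{Preliminaries}

\subsection{Filtered Cartier--Witt divisors}\label{ss:CW}
We use the description in \cite[\S 2.3]{TVX}. Let $R$ be a $p$-nilpotent
$W(k)$-algebra. Locally, an $R$-point of $W(k)^{\Prism}$ is given by a Witt
vector $\theta\in W(R)$ whose first component is nilpotent and whose second
component is a unit. Locally, an $R$-point of $W(k)^{\cN}$ is an extension of
$W$-modules
\[
0\to\bG_a^\sharp\to M\to F_*W\to0
\]
with a $W$-linear map $\xi\colon M\to W$, such that $F\circ\xi$ induces
multiplication by such a $\theta$ on $F_*W$. There are two open embeddings
$j_\pm\colon W(k)^{\Prism}\to W(k)^{\cN}$:
\[
j_+(\theta)=(W\xrightarrow{\theta}W),\qquad
j_-(\theta)=\bigl(\{(c,b)\in W\oplus F_*W: Fc=\theta b\}\xrightarrow{\,c\,}W\bigr).
\]
A \emph{perfect $F$-gauge} is a perfect complex $\cF$ on $W(k)^{\cN}$ together
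with an isomorphism $j_+^*\cF\simeq j_-^*\cF$.

This isomorphism, and some of the identifications below, are semilinear for a
power of the Frobenius automorphism of $W(k)$. All our charts are defined over
$\bZ_p$. Such twists therefore only act on coefficients, and they change no rank,
elementary divisor or order of vanishing. We omit them.

\subsection{Realizations}\label{ss:real}
We need the following standard facts; see \cite[\S\S 5--6]{Bhatt},
\cite{BL,BS1,BS2} and \cite[\S 2]{TVX}.

(a) The divisor $(v_-,V)\colon\bG_a^\sharp\oplus F_*W\to W$ defines a map
$\fp_{\overline{\dR}}\colon\bA^1_-/\bG_m\to W(k)^{\cN}$, where $\deg v_-=-1$. The
pullback of $\cF$ is a filtered complex. We write $H^n_{\dR}(\cF)$ for its
cohomology and $\gr^a\cF$ for its graded pieces. We put
$H^n_{\Hod}(\cF)=\bigoplus_aH^n(\gr^a\cF)$, graded by $a$.

(b) The Witt vector $[u]+p$ defines a map
$\beta\colon\Spf\fS\to W(k)^{\Prism}$. This is the map attached to the
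Breuil--Kisin prism $(\fS,(u+p))$, and it is affine and faithfully flat. Put
$\fM(\cF)=\beta^*j_-^*\cF$. The \'etale realization $T(\cF)$ is a perfect complex
of $\bZ_p$-modules, and
\begin{equation}\label{eq:etale}
\fM(\cF)\otimes_{\fS}W(C^\flat)\simeq T(\cF)\otimes_{\bZ_p}W(C^\flat)
\end{equation}
for a map $\fS\to W(C^\flat)$ which is injective modulo $p$.

(c) Let $Q=\fS[v_-,v_+]/(v_-v_+-u-p)$, with $\deg v_\pm=\pm1$. The divisor
\[
\coker\bigl(\bG_a^\sharp\xrightarrow{(v_+,\,-1)}\bG_a^\sharp\oplus W\bigr)
\xrightarrow{(v_-,\ [u]+p)}W
\]
defines a flat cover $\Spf Q/\bG_m\to W(k)^{\cN}$. Pullback along it is exact for
the standard $t$-structure on perfect $F$-gauges \cite[Remark 5.5.19]{Bhatt}. Its
restriction to $v_+=1$ is $j_+\circ\beta$. Its restriction to $u=0$ is the map
$\fp_{\mathrm{cris}}\colon k^{\cN}\to W(k)^{\cN}$. On $v_-=v_+=0$ we have
$[u]+p=V(\gamma)$ with $\gamma$ a unit, so there the cover agrees with the
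restriction of $\fp_{\overline{\dR}}$ to $v_-=0$.

(d) For $X$ smooth and proper, $\cH_{syn}(X)$ is perfect (see also \cite{GL}).
Its realizations in (a) and (b) are the Hodge-filtered de Rham cohomology, the
Breuil--Kisin cohomology and the \'etale cohomology of $X$. Its pullback along
$\fp_{\mathrm{cris}}$ is the Nygaard-filtered crystalline cohomology of $X_k$.

\begin{df}
For a perfect $F$-gauge $\cF$, let $\wt_n$ be the multiset in which $a$ has
multiplicity $\dim_kH^n(\gr^a\cF\otimes^Lk)$. Define $\rho_n$ by \eqref{eq:rho}.
Let $w_n$ be the largest resonant difference $a-b$ with $a\in\wt_n$ and
$b\in\wt_{n+1}$, and put $w_n=0$ if there is none.
\end{df}

For $\cF=\cH_{syn}(X)$ this agrees with the definitions in the introduction, and
$w_n\le n$.

\subsection{Graded complexes}
Besides $Q$, we use the graded ring
\[
P=W(k)[[s]][x,y]/(xy^p-s),\qquad\deg x=p,\quad\deg y=-1 .
\]
Let $A$ be $P$ or $Q$. Then $A$ is noetherian and $p$-torsion-free, and its
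degree zero part is a complete local ring with maximal ideal $\fm_0$. We put
$\Spf A=\varinjlim\Spec A/\fm_0^NA$. The ring $A$ has a unique maximal
homogeneous ideal $\fm$, equal to $(p,x,y)$ or $(p,v_-,v_+)$. Homogeneous
elements outside $\fm$ are units of degree zero. By the \emph{origin} we mean the
quotient $A\to W(k)$ by $(x,y)$ or $(v_-,v_+)$.

\begin{lm}\label{lm:minimal}
Every perfect complex on $\Spf A/\bG_m$ is represented by a bounded complex of
finite graded free $A$-modules whose differentials vanish modulo $\fm$.
\end{lm}

\begin{proof}
Over each $A/\fm_0^NA$, take a minimal graded free resolution. Its generators
form a basis of the cohomology of the derived fibre at $\fm$, so there are
finitely many of them. A quasi-isomorphism between minimal complexes is an
isomorphism. Hence the resolutions can be chosen compatibly as $N$ varies. Pass
to the limit in each graded degree.
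\end{proof}

We call such a complex \emph{minimal}. Matrices are always written in homogeneous
bases. The entry of a differential from a generator of degree $a$ to a generator
of degree $b$ is homogeneous of degree $a-b$.

\subsection{Ideals of minors}

\begin{lm}\label{lm:minors}
Let $E$ and $E'$ be quasi-isomorphic bounded complexes of finite free modules
over a ring. Suppose that $E^i$ and $E'^i$ have the same rank for every $i$. Then
$I_r(d^n_E)=I_r(d^n_{E'})$ for all $n$ and $r$.
\end{lm}

\begin{proof}
We may assume the ring is local. Each complex is then the sum of a minimal
complex and of shifted cones of the identity. The minimal parts are isomorphic,
and the ranks determine the remaining summands. So $E\cong E'$.
\end{proof}

\begin{lm}\label{lm:smith}
Let $d$ be a degree-preserving map of finite graded free $A$-modules. In suitable
bases,
\[
d=\diag(p^{e_1},\dots,p^{e_t})\oplus p^ed',\qquad e_1\le\dots\le e_t\le e,
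\]
where one of the following holds:
\begin{enumerate}
\item[(i)] $d'=0$;
\item[(ii)] $I_1(d')\subset\fm$ and $I_1(d')\not\subset(p)$.
\end{enumerate}
Moreover $I_{t+1}(d)=p^{e_1+\dots+e_t+e}I_1(d')$.
\end{lm}

\begin{proof}
If $d\ne0$, factor out the largest power of $p$ dividing it. If the resulting
matrix has a unit entry, use it to clear its row and column, and repeat with the
complementary block. The process ends in case (i) or (ii).

A nonzero minor of size $t+1$ is, up to sign, a product of $t+1-j$ diagonal
entries and a $j\times j$ minor of $p^ed'$, with $j\ge1$. All such products lie
in $p^{e_1+\dots+e_t+e}I_1(d')$, and those with $j=1$ generate this ideal.
\end{proof}

We call $d$ \emph{elementary} if it has the form (i). By the last formula, this
happens if and only if every $I_r(d)$ is zero or is generated by a power of $p$.

\section{A plane over $W(k)^{\cN}$}

\subsection{Construction of the map}
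Let $R$ be a $p$-nilpotent $W(k)$-algebra, and let $x,y\in R$ have nilpotent
product. Put
\begin{equation}\label{eq:chart}
M_x=\{(a,b)\in W\oplus F_*W: Fa=[x]b\},\qquad\xi(a,b)=[y]a+Vb .
\end{equation}
For $p=xy=0$ this is Drinfeld's formula, recalled in \cite[\S 2.4]{TVX}.

\begin{pr}\label{pr:chart}
Formula \eqref{eq:chart} defines a map
$\fp\colon\Spf P/\bG_m\to W(k)^{\cN}$ with the following properties.
\begin{enumerate}
\item Its restriction to $x=0$ is $\fp_{\overline{\dR}}$, with $v_-=y$.
\item Its restriction to $\Spf\fS$ along $(x,y)=(u,1)$ is $j_-\circ\beta$.
\item Its restriction to $\Spf\fS$ along $(x,y)=(1,u)$ is $j_+\circ\beta'$, where
$\beta'$ is given by the Witt vector $[u]+V(1)$.
\end{enumerate}
The maps $\beta$ and $\beta'$ agree modulo $p$.
\end{pr}

\begin{proof}
Since $F$ is faithfully flat, projection to $b$ exhibits $M_x$ as an extension of
$F_*W$ by $\bG_a^\sharp$. The map $\xi$ is $W$-linear because
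$V(F(w)b)=wV(b)$. We have
\[
F\xi(a,b)=([xy^p]+p)\,b .
\]
Modulo the nilradical of $R$, the Witt vector $[xy^p]+p$ equals $V(1)$. So its
first component is nilpotent and its second is a unit, and $(M_x,\xi)$ is a point
of $W(k)^{\cN}$.

For $\lambda\in R^\times$, the map $(a,b)\mapsto([\lambda]a,b)$ is an isomorphism
from the point attached to $(x,y)$ to the point attached to
$(\lambda^px,\lambda^{-1}y)$. These isomorphisms are multiplicative in $\lambda$,
so the map descends to the quotient by $\bG_m$.

For $x=0$ we get $M_0=\bG_a^\sharp\oplus F_*W$ and $\xi=(y,V)$, which is (1). For
$(x,y)=(u,1)$, the map $(a,b)\mapsto(a+Vb,b)$ is an isomorphism onto
$j_-([u]+p)$, which is (2). For $(x,y)=(1,u)$, projection to $a$ identifies $M_1$
with $W$, and
\[
\xi(a,Fa)=[u]a+VFa=([u]+V(1))a,
\]
which is (3). Finally, $V(1)=p$ in the Witt vectors of any $\bF_p$-algebra.
\end{proof}

From now on $\cF$ is a perfect $F$-gauge, and $(E,d)$ is a minimal complex over
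$P$ representing $\fp^*\cF$. By (1), the restriction of $E$ to the origin is
$\bigoplus_a\gr^a\cF$. Hence the degrees of a basis of $E^n$ form the multiset
$\wt_n$. By (2), the restriction of $E$ along $(u,1)$ is $\fM(\cF)$.

\subsection{Symmetry between the two axes}
Every nonzero homogeneous element of $\bar P$ can be written uniquely as
$\epsilon x^\ell y^m$, with $\epsilon\in k[[s]]^\times$ and $\ell,m\ge0$. Its
degree is
\begin{equation}\label{eq:degree}
p\ell-m=m(p-1)+(\ell-m)p .
\end{equation}
For a nonzero homogeneous ideal $J\subset\bar P$, let $\ord_xJ$ and $\ord_yJ$ be
the least values of $\ell$ and of $m$ on its nonzero homogeneous elements. They
can be computed from any set of homogeneous generators.

\begin{pr}\label{pr:symmetry}
Suppose that $I_r(d^n)=p^eJ$, where $J\subset P$ is a homogeneous ideal with
$\bar J\ne0$. Then $\ord_x\bar J=\ord_y\bar J$.
\end{pr}

\begin{proof}
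Let $\cG=j_-^*\cF\simeq j_+^*\cF$. By Proposition~\ref{pr:chart}, the
restrictions of $E$ along $(u,1)$ and $(1,u)$ represent $\beta^*\cG$ and
$\beta'^*\cG$. Let $J_1,J_2\subset\fS$ be the ideals generated by the images of
$J$ under these two substitutions. Their images in $k[[u]]$ are
$(u^{\ord_x\bar J})$ and $(u^{\ord_y\bar J})$. We must show that these images
coincide.

Pull $\beta$ back along the restriction of $\beta'$ to $\fS/(p,u)^N$. By
\S\ref{ss:real}(b), the result is the spectrum of a flat $\fS/(p,u)^N$-algebra
$B_N$. Put $B=\varprojlim B_N$, and let $i_1,i_2\colon\fS\to B$ be the structure
maps on the side of $\beta$ and of $\beta'$. Since $\fS$ is noetherian, $i_2$ is
flat and $B/i_2(p,u)^NB=B_N$ \cite[Tag 0912]{Stacks}. In particular $B$ is
$p$-torsion-free.

The complexes $i_1^*\beta^*\cG$ and $i_2^*\beta'^*\cG$ are compatibly isomorphic
over all the $B_N$. They are perfect and $B$ is complete, so they are isomorphic
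over $B$. Lemma~\ref{lm:minors} gives $p^ei_1(J_1)B=p^ei_2(J_2)B$, and hence
\[
i_1(J_1)B=i_2(J_2)B .
\]
As $\beta$ and $\beta'$ agree modulo $p$, the diagonal gives a homomorphism
$B\to k[[u]]$ whose compositions with $i_1$ and $i_2$ are both reduction modulo
$p$. Apply it to the last equality.
\end{proof}

\section{The Morse inequality}

Let $h^n$ be the cardinality of $\wt_n$, and put
\[
b^n=\dim_{\bF_p}H^n\bigl(T(\cF)\otimes^L\bF_p\bigr),\qquad
\delta_n=\sum_{i\le n}(-1)^{n-i}(h^i-b^i).
\]
Thus $h^n-b^n=\delta_{n-1}+\delta_n$.

\begin{Th}\label{th:morse}
For every perfect $F$-gauge $\cF$ over $W(k)$ and every $n$,
\[
0\le\delta_n\le\bigl(1+\lfloor w_n/p\rfloor\bigr)\rho_n .
\]
\end{Th}

\begin{proof}
Let $r_n$ be the rank of $\bar d^n$ over the fraction field of $\bar P$. A
nonzero homogeneous element of $\bar P$ stays nonzero under
$(x,y)\mapsto(u,1)$. So $r_n$ is also the rank of $\bar d^n$ over $k((u))$. By
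\eqref{eq:etale}, $b^n=h^n-r_{n-1}-r_n$. Hence $\delta_n=r_n\ge0$. Put $r=r_n$
and assume $r>0$.

In $\bar P[1/xy]$, every nonzero homogeneous element is invertible and is
uniquely of the form $\epsilon x^\ell y^m$, with $\epsilon\in k[[s]]^\times$ and
$\ell,m\in\bZ$. Put $\nu(\epsilon x^\ell y^m)=(m,\ell)$ and $\nu(0)=\infty$, and
order $\bZ^2$ lexicographically. Then $\nu(fg)=\nu(f)+\nu(g)$. For $f$ and $g$ of
the same degree, $\nu(f+g)\ge\min(\nu(f),\nu(g))$.

Apply Gaussian elimination to $\bar d^n$ over this ring, each time choosing as
pivot an entry of the remaining block on which $\nu$ is least. Every entry stays
homogeneous of its original degree. We obtain $r$ distinct columns, of weights
$a_1,\dots,a_r\in\wt_n$, and $r$ distinct rows, of weights
$b_1,\dots,b_r\in\wt_{n+1}$. The pivots are
\[
\pi_i=\epsilon_ix^{\ell_i}y^{m_i},\qquad p\ell_i-m_i=a_i-b_i .
\]
All multipliers used in the elimination have $\nu\ge(0,0)$. Since $E$ is minimal,
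it follows that
\[
(0,0)<\nu(\pi_1)\le\dots\le\nu(\pi_r).
\]
In particular $m_i\ge0$ and $(m_i,\ell_i)\ne(0,0)$ for every $i$.

Row and column operations with such multipliers preserve the least value of $\nu$
on $r\times r$ minors. This least value is therefore $\nu(\pi_1\cdots\pi_r)$. Up
to sign, $\pi_1\cdots\pi_r$ is the minor of $\bar d^n$ on the chosen rows and
columns. Proposition~\ref{pr:symmetry}, with $e=0$, now gives
\[
\sum_im_i=\ord_yI_r(\bar d^n)=\ord_xI_r(\bar d^n)\le\sum_i\ell_i .
\]

Let $\rho$ be the number of indices with $\ell_i\ge m_i$. For such an index,
\eqref{eq:degree} shows that $a_i-b_i\in\Sigma$ and that
$\ell_i-m_i\le\lfloor w_n/p\rfloor$. In particular $\rho\le\rho_n$. For each of
the other $r-\rho$ indices, $\ell_i-m_i\le-1$. Therefore
\[
0\le\sum_i(\ell_i-m_i)\le\rho\lfloor w_n/p\rfloor-(r-\rho),
\]
which gives the stated bound.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the theorem in the introduction]
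Take $\cF=\cH_{syn}(X)$. In each degree, the three cohomology groups have the
same rank \cite[Corollary 1.8]{Scholze}. The universal coefficient formula then
gives
\[
\delta_n=\mu\bigl(H^{n+1}_{\Hod}(X)\bigr)-\mu\bigl(H^{n+1}_{\et}(X)\bigr).
\]
In the same way, $\mu(H^{n+1}_{\Hod}(X))-\mu(H^{n+1}_{\dR}(X))$ is the rank of
$\bar d^n$ at the point $(x,y)=(0,1)$. This rank lies between $0$ and
$r_n=\delta_n$. Since $w_n\le n$, Theorem~\ref{th:morse} completes the proof.
\end{proof}

\section{The comparison in non-resonant degrees}

\subsection{The main result}

\begin{Th}\label{th:main}
Let $\cF$ be a perfect $F$-gauge over $W(k)$.
\begin{enumerate}
\item If $\rho_n=0$, then $H^{n+1}(T(\cF))\otimes W(k)$, $H^{n+1}_{\dR}(\cF)$ and
$H^{n+1}_{\Hod}(\cF)$ have isomorphic torsion submodules.
\item Suppose that $\rho_{n-1}=\rho_n=0$, and put $H=H^n_{\Hod}(\cF)$. There are
isomorphisms of modules
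\[
H^n(T(\cF))\otimes W(k)\simeq H\simeq H^n_{\dR}(\cF),\qquad
H^n(\fM(\cF))\simeq H\otimes\fS,
\]
and isomorphisms of graded modules
\[
H^n(\fp_{\overline{\dR}}^*\cF)\simeq H\otimes W(k)[v_-],\qquad
H^n(\fp_{\mathrm{cris}}^*\cF)\simeq H\otimes Q/(u).
\]
The coherent $F$-gauge $H^n(\cF)$ pulls back to the graded module $H\otimes Q$ on
the flat cover of \S\ref{ss:real}\textup{(c)}.
\end{enumerate}
\end{Th}

The proof has three steps. We first diagonalize the differential on the plane,
then transfer this to the flat cover, and finally specialize.

\subsection{Proof of the main theorem}

\subsubsection*{Step 1}
We show that $d^n$ is elementary if $\rho_n=0$. Suppose it is not, and write
$d^n$ in the form (ii) of Lemma~\ref{lm:smith}. Put $J=I_1(d')$. Then
$I_{t+1}(d^n)$ is the product of $J$ and a power of $p$, and $\bar J\ne0$. By
Proposition~\ref{pr:symmetry}, $\ord_x\bar J=\ord_y\bar J$. Call this number $c$.

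Some entry of $\bar d'$ has the form $\epsilon x^\ell y^c$, and necessarily
$\ell\ge c$. It is not a unit, because $J\subset\fm$. By \eqref{eq:degree}, its
degree lies in $\Sigma$. But its degree is $a-b$ for some $a\in\wt_n$ and
$b\in\wt_{n+1}$. This contradicts $\rho_n=0$.

\subsubsection*{Step 2}
Let $(E_Q,d_Q)$ be a minimal complex representing the pullback of $\cF$ to
$\Spf Q/\bG_m$. We show that $d_Q^n$ is elementary if $\rho_n=0$.

By \S\ref{ss:real}(c), the restrictions of $E$ and $E_Q$ to the two origins are
quasi-isomorphic. By minimality, $E$ and $E_Q$ have the same ranks. Moreover, the
restriction of $E_Q$ to $v_+=1$ and that of $E$ along $(u,1)$ both represent
$\fM(\cF)$. By Step 1 and Lemma~\ref{lm:minors}, for each $r$ there is an element
$q$, equal to zero or to a power of $p$, with the following property: the ideal
$I_r(d_Q^n)$ generates $(q)$ both at $v_+=1$ and at the origin.

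A homogeneous element of $Q$ is $v_+^jf$ or $v_-^jf$ with $f\in\fS$. Its value at
$v_+=1$ is $f$ or $(u+p)^jf$. So it is divisible by $q$ as soon as this value is.
Hence $I_r(d_Q^n)\subset qQ$. If $q\ne0$, write $I_r(d_Q^n)=qJ$ with $J$
homogeneous. Then $J$ generates the unit ideal at the origin, so
$J\not\subset\fm$ and $J=Q$. In either case $I_r(d_Q^n)=qQ$, and $d_Q^n$ is
elementary.

\subsubsection*{Step 3}
Suppose $\rho_n=0$, so that $d^n=\diag(p^{e_1},\dots,p^{e_t})\oplus0$. Let $R$ be
a $P$-algebra which is a discrete valuation ring with uniformizer $p$. The
torsion of $H^{n+1}(E\otimes R)$ equals that of $\coker(d^n\otimes R)$, namely
$\bigoplus_iR/p^{e_i}$. Apply this to $R=W(k)$ at the points $(0,0)$ and $(0,1)$,
and to $R=W(C^\flat)$ via $(u,1)$. Together with \eqref{eq:etale}, this proves
(1).

Now suppose also that $\rho_{n-1}=0$. Let $(A,L)$ be $(P,E)$ or $(Q,E_Q)$. The
differentials into and out of $L^n$ are both elementary. So the module of
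cocycles $Z\subset L^n$ is a graded direct summand. The coboundaries are spanned
by elements $p^{e_i'}f_i$, where the $f_i$ are part of a homogeneous basis of
$L^n$. The $f_i$ lie in $Z$ because $A$ is $p$-torsion-free. They span a direct
summand of $Z$, whose complement is graded projective and hence graded free.

It follows that $H^n(L)$ is a direct sum of graded shifts of $A$ and of modules
$A/p^e$. The same decomposition shows that
\[
H^n(L\otimes_AR)=H^n(L)\otimes_AR
\]
for every $p$-torsion-free $A$-algebra $R$. Taking for $R$ the origin, we get an
isomorphism of graded modules $H^n(L)\simeq H\otimes_{W(k)}A$.

For $A=Q$ this is the last assertion of (2), since pullback to the flat cover is
$t$-exact. The other assertions follow by taking for $R$ the $P$-algebras
$W(C^\flat)$, $P/(x,y-1)$, $\fS$ and $P/(x)$, and the $Q$-algebra $Q/(u)$. \qed

\begin{proof}[Proof of parts \textup{(2)} and \textup{(3)} of the theorem in the introduction]
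Apply Theorem~\ref{th:main} to $\cH_{syn}(X)$. Only the statements on the
filtration and on the Frobenius need comment.

On $H\otimes W(k)[v_-]$, multiplication by $v_-$ is a split injection in each
degree. This gives the statement on the filtration.

Put $N=H^n(\fp_{\mathrm{cris}}^*\cH_{syn}(X))$. The linearized crystalline
Frobenius is the map from the degree zero part of $N$ to $N/(v_+-1)$. Consider a
free summand of $N\simeq H\otimes Q/(u)$ with generator $f$ of degree $a\ge0$.
Its degree zero part is spanned by $v_-^af$, which maps to $p^af$. Summands of
the form $Q/(u,p^e)$ contribute only torsion.
\end{proof}

\begin{cor}\label{cor:abelian}
Let $S\subset\bZ$ be a set no two of whose elements have a resonant difference.
Let $\Perf_S$ be the stable category of perfect $F$-gauges all of whose weights
lie in $S$. Then $\Perf_S$ is closed under truncation. On its heart, the functors
$H^0_{\Hod}$ and $H^0(T(-))$ are exact and faithful. Objects of the heart killed
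by $p$ are vector bundles on $W(k)^{syn}\otimes\bF_p$, and $p$-torsion-free
objects are vector bundles on $W(k)^{syn}$.
\end{cor}

\begin{proof}
For $\cF\in\Perf_S$ all $\rho_n$ vanish. So $H^n(\cF)$ pulls back to
$H^n_{\Hod}(\cF)\otimes Q$, and its weights lie in $S$. This proves closure under
truncation and the statements on vector bundles.

For $\cF$ in the heart, Theorem~\ref{th:main}(2) shows that the Hodge and \'etale
realizations are concentrated in degree zero. They vanish only if $\cF=0$. Hence
both functors are exact and faithful.
\end{proof}

For $S=[0,p-2]$ these properties follow from \cite[Theorem 3]{TVX}.

\begin{rem}[Narrow Hodge diamonds]\label{rem:narrow}
Suppose that $H^j(X_k,\Omega^i)=0$ whenever $|i-j|\ge p$. If $a\in\wt_n$ and
$b\in\wt_{n+1}$, then $2a\le n+p-1$ and $2b\ge n+2-p$. So $a-b\le p-2$, and all
$\rho_n$ vanish.
\end{rem}

\begin{rem}[Fontaine--Laffaille modules in high degree]
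Suppose that $\rho_{n-1}=\rho_n=0$ and that $\wt_n$ is supported in an interval
$[a,a+p-2]$. By Theorem~\ref{th:main}(2), the coherent $F$-gauge $H^n(\cF)$ has
Hodge--Tate weights in that interval. By \cite[Theorem 3]{TVX}, its
Breuil--Kisin twist $H^n(\cF)\{a\}$ corresponds to a Fontaine--Laffaille module.
\end{rem}

\subsection{Optimality}

\begin{pr}\label{pr:sharp}\leavevmode
\begin{enumerate}
\item For every $\sigma\in\Sigma$ there is a perfect $F$-gauge $\cF$ with
$T(\cF)=0$ and $H^0_{\Hod}(\cF)=k$, such that $\sigma$ is the only resonant
difference $a-b$ with $a\in\wt_{-1}$ and $b\in\wt_0$.
\item For $1\le j\le p-1$ there is a perfect $F$-gauge with $\rho_{-1}=1$,
$w_{-1}=jp$ and $\delta_{-1}=j+1$.
\end{enumerate}
\end{pr}

\begin{proof}
We use two facts from \cite[\S 6.2]{Bhatt}; see also \cite[\S\S 2.4, 5.2]{TVX}.
The reduced locus of $W(k)^{\cN}\otimes\bF_p$ is the Cartier divisor cut out by a
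section $v_1$ of $\cO\{p-1\}$. It contains the Cartier divisor $v_-=0$.

Let $\cI_y$ be the ideal of $v_-=0$, and define an invertible ideal $\cI_x$ by
$(v_1)=\cI_x\cI_y$. Let $\cI$ be the ideal of the reduced locus of
$W(k)^{\Prism}\otimes\bF_p$. Locally it is generated by the first component of
$\theta$. From the definition of $j_\pm$,
\begin{equation}\label{eq:restr}
j_+^*\cI_y=\cI,\qquad j_+^*\cI_x=\cO,\qquad j_-^*\cI_y=\cO,\qquad j_-^*\cI_x=\cI .
\end{equation}
The pullback of $v_1$ to $\bar P$ is a homogeneous element. It vanishes to order
one along both axes, by Proposition~\ref{pr:chart}(2) and (3). So it is a unit
times $xy$, and $\cI_x$ and $\cI_y$ pull back to $(x)$ and $(y)$.

Let $\cG$ be a perfect complex on $W(k)^{\cN}\otimes\bF_p$ such that $j_+^*\cG$
and $j_-^*\cG$ are isomorphic sums of sheaves $\cO/\cI^c$. Then $\cG$ descends to
$W(k)^{syn}\otimes\bF_p$. Its direct image $\cF$ on $W(k)^{syn}$ is perfect,
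because $Q$ is regular, and $T(\cF)=0$. The complex $\bigoplus_a\gr^a\cF$ is the
fibre $\cG_0$ of $\cG$ at the origin of $\bar P$, regarded over $W(k)$. Hence
$\wt_n$ consists of the weights of $H^n(\cG_0)$ together with those of
$H^{n+1}(\cG_0)$.

(1) Write $\sigma=c(p-1)+jp$. If $j=0$, let $\cG$ be the complex
$(\cI_x\cI_y)^c\to\cO$, ending in degree zero. Then $\wt_0=\{0\}$ and
$\wt_{-1}=\{0,\sigma\}$.

If $j>0$, put $m=c(p-1)+1$, and let $\cG$ be the Koszul-type complex
\[
\cI_x^{c+j}\cI_y^{c+m}\longrightarrow
\cI_x^{c+j}\cI_y^{c}\oplus\cI_x^{c}\cI_y^{c+m}\longrightarrow\cO,
\]
ending in degree zero. Its differentials vanish at the origin, so $\wt_0=\{0\}$
and $\wt_{-1}=\{0,\sigma,-1\}$.

In both cases \eqref{eq:restr} shows that $j_\pm^*\cG\simeq\cO/\cI^c$, and $\cF$
has the required properties.

(2) Take
\[
\cG=\cO/\cI_x^j\ \oplus\ \bigoplus_{i=1}^j\cO/\cI_x^{i-1}\cI_y^{i} .
\]
By \eqref{eq:restr}, both $j_+^*\cG$ and $j_-^*\cG$ are isomorphic to
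$\bigoplus_{i=1}^j\cO/\cI^i$. The multiset $\wt_0$ consists of $j+1$ zeros. The
nonzero elements of $\wt_{-1}$ are $jp$ and the numbers $i(p-1)-p$ for
$1\le i\le j$.

None of the latter numbers is resonant. Indeed, suppose
$i(p-1)-p=c(p-1)+j'p$ with $c,j'\ge0$. Then $c\equiv i\pmod p$, so $c\ge i$
because $i<p$. This makes the right side larger than the left. Thus
$\rho_{-1}=1$ and $w_{-1}=jp$.

Finally $E^1=0$, so $\delta_0=0$ and $\delta_{-1}=h^0-b^0=j+1$.
\end{proof}

\begin{rem}[The generators of $\Sigma$ in geometry]
The two counterexamples mentioned in the introduction correspond to the two
generators of $\Sigma$. The surface of \cite[\S 2]{BMS} has $p=2$ and a
discrepancy in the torsion of $H^2$. The only resonant difference available there
is $1=p-1$. In \cite{Petrov}, the nonzero differential of the conjugate spectral
sequence goes from $H^0(\Omega^p)$ to $H^{p+1}(\cO)$, and the difference is $p$.
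\end{rem}

\end{document}
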